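# Short proofs of the Bouc–Thévenaz theorems on correspondence functors and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc and Thévenaz attach a correspondence functor $F_T$ to each finite lattice $T$. They prove that $F_T$ is projective if and only if $T$ is distributive. They also realize their fundamental functors as quotients of $F_T$ and as subfunctors of $F_{T^{op}}$. We give short, self-contained proofs of both results in full generality. For the first, we exhibit a fixed three-term complex whose homology on $F_T$ is free on the failures of distributivity in $T$. For the second, we read the quotient, its kernel and the subfunctor from one inclusion–exclusion identity.

## 1. Introduction

### 1.1. Definitions

Let $k$ be a nonzero commutative ring. (Over the zero ring every functor vanishes.) We write $[P]$ for $1$ if the statement $P$ holds and $0$ otherwise.

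For finite sets $X,Y$, let $\mathcal C(Y,X)$ be the set of *correspondences* from $X$ to $Y$, that is, of subsets of $Y\times X$. They compose as relations, and $Q^{op}$ denotes the transpose of $Q$. A *correspondence functor* is a functor from this category to $k$-modules. Operations on correspondences are extended linearly to the free modules $k\mathcal C(Y,X)$.

For a finite lattice $T$, let $F_T(X)$ be the free $k$-module on the maps $\varphi:X\to T$. Correspondences act on $F_T$ and on $F_{T^{op}}$, respectively, by
$$(Q\varphi)(y)=\bigvee_{(y,x)\in Q}\varphi(x),\qquad (Q\star\psi)(y)=\bigwedge_{(y,x)\in Q}\psi(x).$$
The symbols $\le,\vee,\wedge$ always refer to $T$ rather than $T^{op}$. A map $T\to T'$ preserving joins, including the empty join, induces a morphism $F_T\to F_{T'}$ by composition.

Let $E$ be the set of join-irreducible elements of $T$, let $R=\{(d,e)\in E^2:d\le e\}$, and let $\iota\in F_T(E)$ be the inclusion map. Each element of $T$ is the join of the irreducibles below it. For $e\in E$, put $r(e)=\bigvee_{t<e}t$. By irreducibility,
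$$t\le r(e)\iff t<e. \tag{1}$$
Define
$$\gamma=\sum_{Z\subseteq E}(-1)^{|Z|}\eta_Z\in F_{T^{op}}(E),\qquad \eta_Z(e)=\begin{cases}r(e)&e\in Z,\\ e&e\notin Z,\end{cases}$$
and let $\langle\gamma\rangle$ be the subfunctor generated by $\gamma$. Finally, pair $F_T(X)$ with $F_{T^{op}}(X)$ by
$$(\varphi,\psi)=[\varphi(x)\le\psi(x)\text{ for all }x\in X].$$

Each finite poset $(E,R)$ has a *fundamental functor* $\mathbb S_{E,R}$, with a canonical generator $s_R\in\mathbb S_{E,R}(E)$. Its definition is recalled in §3.1.

### 1.2. The theorems

Both theorems are due to Bouc and Thévenaz [2]. The first is the result announced in their abstract. The second collects the main theorems of their Sections 6, 7 and 9.

**Theorem A** ([2, Theorem 4.12]). *The functor $F_T$ is projective if and only if $T$ is distributive.*

**Theorem B** ([2, Theorems 6.5, 7.1, 9.5 and 9.6(a)]). *Let $T$ be any finite lattice.*

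1. *There is an isomorphism $\mathbb S_{E,R}\cong\langle\gamma\rangle\subseteq F_{T^{op}}$ sending $s_R$ to $\gamma$.*
2. *There is a unique morphism $\Theta:F_T\to\mathbb S_{E,R^{op}}$ sending $\iota$ to $s_{R^{op}}$. It is surjective, with kernel $\langle\gamma\rangle^\perp$.*
3. *If $\varphi:X\to T$ and $E\not\subseteq\varphi(X)$, then $\Theta(\varphi)=0$.*
4. *Put $\Gamma_\varphi=\{(x,e)\in X\times E:e\le\varphi(x)\}$. Then $\sum\lambda_\varphi\varphi\in F_T(X)$ lies in $\ker\Theta$ if and only if*
$$\sum_{\varphi\,:\,B^{op}\Gamma_\varphi=R^{op}}\lambda_\varphi=0$$
*for every $B\subseteq X\times E$ whose rows $\{e:(x,e)\in B\}$ are upper ideals of $E$.*

### 1.3. Known proofs, and what is new

The sequels [3, 4] use these results by citation, and I know of no proofs other than those of [2] and its earlier version, arXiv:1510.03034.

**Theorem A.** The known proof that projectivity implies distributivity has three stages. It determines all morphisms $F_S\to F_T$ (full faithfulness, [2, Theorem 4.8]). It then extracts a join-preserving section of $2^T\to T$ from a linear splitting. Finally it derives the distributive law from that section. El Allaoui [6, §3] has generalized the first stage to semi-additive categories.

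We replace all three stages by the complex (2), whose kernel and image can be read off on basis elements. This also gives a stronger statement: flatness of one evaluation, at a four-element set, already forces distributivity (§4.1).

**Theorem B.** In [2], $\Theta$ is obtained from a family of maps that is not natural but is shown to become natural in a quotient. Its kernel is computed next. Part 1 is then deduced from those results together with:

- a Möbius dual basis (Theorem 8.9 and Lemma 9.3);
- a reduction to distributive lattices by adjoint lattice maps (Lemmas 8.1 and 9.4);
- the universal property of the functor of a second distributive lattice (Proposition 5.7);
- a translation between two forms of the kernel equations (Theorem 7.3).

We need none of these steps. Identity (5) holds directly for every lattice, and its two sides give parts 1 and 2 independently. Naturality is automatic.

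**Credit.** The element $\gamma$, the pairing, and the idea of comparing kernels come from [2]. Lemma 1 below only unwinds a definition, as does the beginning of the proof of [2, Lemma 6.1]. The easy direction of Theorem A is Birkhoff's classical argument, in substance as in [2]. The correspondence $W$ below encodes the refinement form of distributivity of Grätzer and Schmidt [7]. For the related theory of projective and flat semilattices, which we do not use, see [8, 5].

No result of [2] is used in our proofs. We do not treat its further results on simple functors and total orders.

## 2. Proof of Theorem A

Reading a correspondence by rows identifies $\mathcal C(X,Y)$ with the set of maps $X\to 2^Y$, and left composition takes unions of rows. Thus the representable functor $k\mathcal C(-,Y)$ is $F_{2^Y}$. By Yoneda's lemma, the projective functors are the direct summands of direct sums of these.

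**Distributive implies projective.** Let $T$ be distributive. If $e\in E$ and $e\le a\vee b$, then $e=(e\wedge a)\vee(e\wedge b)$, so $e\le a$ or $e\le b$. Hence $t\mapsto\{e\in E:e\le t\}$ preserves joins. It is a section of the join-preserving map $\bigvee:2^E\to T$. So $F_T$ is a direct summand of $F_{2^E}$.

**Projective implies distributive.** Write $\mathbf n=\{1,\dots,n\}$. A correspondence from $\mathbf n$ to $\mathbf m$ is an $m$-tuple of formal joins of $n$ variables, and it acts on $T^n$ by evaluation. Define three correspondences by
$$\begin{aligned}
U(a,b,c)&=(a,\ b,\ c,\ a\vee b),\\
V(a,b,c)&=(a,\ b,\ c,\ a\vee b\vee c),\\
W(a,b,x,y)&=(a\vee x,\ b\vee y,\ x\vee y).
\end{aligned}$$
Since $UW=VW$, every correspondence functor $M$ gives a complex
$$M(\mathbf 4)\xrightarrow{\ W\ }M(\mathbf 3)\xrightarrow{\ U-V\ }M(\mathbf 4). \tag{2}$$
Let $K(M)$ be its homology in the middle. We compute it for $M=F_T$, with $T$ any finite lattice.

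The map $U-V$ sends each triple to zero or to a difference of two distinct basis elements. Different triples give disjoint supports, because $U$ and $V$ retain the first three coordinates. So $\ker(U-V)$ has as a basis the triples $(a,b,c)$ with $c\le a\vee b$.

The image of $W$ has as a basis the triples $(a,b,c)$ such that $c=x\vee y$ for some $x\le a$ and $y\le b$. Equivalently, $c=(c\wedge a)\vee(c\wedge b)$. Therefore
$$K(F_T)\ \text{ is free on }\ \{(a,b,c): c\le a\vee b,\ \ c\ne(c\wedge a)\vee(c\wedge b)\}.$$
This set is empty if $T$ is distributive. Conversely, if it is empty, taking $c=t\wedge(a\vee b)$ gives $t\wedge(a\vee b)=(t\wedge a)\vee(t\wedge b)$. Thus $K(F_T)=0$ if and only if $T$ is distributive.

In particular, $K$ vanishes on the representable functors $F_{2^Y}$. It commutes with direct sums, so it vanishes on every projective functor. Hence if $F_T$ is projective, $T$ is distributive. ∎

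## 3. Proof of Theorem B

### 3.1. The definition of the fundamental functor

Let $(E,R)$ be a finite poset. Let $\Delta$ be the identity relation on $E$, and put $\Delta_\sigma=\{(\sigma(e),e):e\in E\}$ for a permutation $\sigma$. Define a linear form on $k\mathcal C(E,E)$ by
$$\chi_R(Q)=[\Delta\subseteq Q\subseteq R].$$

The *fundamental module* $\mathcal P_Ef_R$ is the $k\mathcal C(E,E)$-module that has the elements $\Delta_\sigma f_R$ as a $k$-basis and satisfies
$$Qf_R=\sum_\sigma\chi_R(\Delta_\sigma^{-1}Q)\,\Delta_\sigma f_R. \tag{3}$$
Since $f_R$ generates the module, (3) determines it. This description comes from [1, Corollary 7.3 and Proposition 8.5] and is also the starting point of [2]. We take it as the definition. For completeness, §4.3 checks directly that such a module exists.

The *fundamental functor* is $\mathbb S_{E,R}=L/J$, where
$$L(X)=k\mathcal C(X,E)\otimes_{k\mathcal C(E,E)}\mathcal P_Ef_R,$$
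$$J(X)=\Big\{\sum_i b_i\otimes w_i:\ \sum_i(Qb_i)w_i=0\text{ for all }Q\in\mathcal C(E,X)\Big\}.$$
Let $s_R$ be the class of $\Delta\otimes f_R$, which is denoted simply by $f_R$ in [2]. Every element of $\mathbb S_{E,R}(X)$ has the form $bs_R$ with $b\in k\mathcal C(X,E)$.

**Lemma 1.** *For $b\in k\mathcal C(X,E)$,*
$$bs_R=0\iff\chi_R(a^{op}b)=0\ \text{ for all }a\in k\mathcal C(X,E). \tag{4}$$

*Proof.* By definition, $bs_R=0$ means that $(Qb)f_R=0$ for all $Q\in\mathcal C(E,X)$. By (3), this means that $\chi_R(\Delta_\sigma^{-1}Qb)=0$ for all $Q$ and $\sigma$. The correspondences $\Delta_\sigma^{-1}Q$ range over all of $\mathcal C(E,X)$. ∎

### 3.2. The identity

Now let $(E,R)$ be the poset of irreducibles of $T$.

**Lemma 2.** *For all $a,b\in k\mathcal C(X,E)$,*
$$\chi_{R^{op}}(b^{op}a)=(a\iota,\ b\star\gamma)=\chi_R(a^{op}b). \tag{5}$$

*Proof.* The outer terms are equal by transposition. By bilinearity we may assume that $a,b$ are correspondences $A,B$. Put $Q=A^{op}B$.

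A join lies below a meet exactly when each term of the join lies below each term of the meet. So $A\iota\le B\star\eta_Z$ if and only if $d\le\eta_Z(e)$ for all $(d,e)\in Q$. By (1), this says that $Q\subseteq R$ and that $(e,e)\notin Q$ for all $e\in Z$. Hence
$$(A\iota,B\star\gamma)=[Q\subseteq R]\sum_{Z\subseteq\{e\,:\,(e,e)\notin Q\}}(-1)^{|Z|}=[Q\subseteq R]\,[\Delta\subseteq Q].\qquad∎$$

### 3.3. Reading off the theorem

Every element of $F_T(X)$ has the form $a\iota$, since $\varphi=\Gamma_\varphi\iota$. The pairing is nondegenerate over any $k$, since its matrix is unitriangular with respect to a linear extension of the order on $T^X$.

**Part 1.** By (4) and the right-hand equality in (5),
$$bs_R=0\iff(a\iota,b\star\gamma)=0\text{ for all }a\iff b\star\gamma=0.$$
So $bs_R\mapsto b\star\gamma$ is a well-defined linear bijection $\mathbb S_{E,R}(X)\to\langle\gamma\rangle(X)$. By its formula, it commutes with the action of correspondences.

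**Part 2.** By (4) for $R^{op}$ and the left-hand equality in (5),
$$as_{R^{op}}=0\iff(a\iota,b\star\gamma)=0\text{ for all }b\iff a\iota\in\langle\gamma\rangle(X)^\perp.$$
In particular, $a\iota=0$ implies $as_{R^{op}}=0$. So $\Theta(a\iota)=as_{R^{op}}$ defines a surjective morphism with kernel $\langle\gamma\rangle^\perp$. It is unique because $\iota$ generates $F_T$.

**Part 3.** Suppose $\Theta(\varphi)\ne0$. By part 2 and (5), some $B$ satisfies $\Delta\subseteq\Gamma_\varphi^{op}B\subseteq R$. Let $e\in E$. The first inclusion gives an $x$ with $e\le\varphi(x)$ and $(x,e)\in B$. By the second, every irreducible below $\varphi(x)$ lies below $e$. Hence $\varphi(x)=e$.

**Part 4.** By (3) we have $Rf_R=f_R$, so $R\star\gamma=\gamma$ by part 1. Thus $\langle\gamma\rangle(X)$ is spanned by the elements $B\star\gamma$ with $BR=B$, which means that the rows of $B$ are upper ideals.

The relation $Q=\Gamma_\varphi^{op}B$ satisfies $RQ=Q$, so $\Delta\subseteq Q$ implies $R\subseteq Q$. Therefore
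$$(\varphi,B\star\gamma)=\chi_R(Q)=[Q=R]=[B^{op}\Gamma_\varphi=R^{op}].$$
The equations in part 4 are thus exactly those defining $\langle\gamma\rangle(X)^\perp$. ∎

## 4. Complements

### 4.1. One small evaluation detects distributivity

**Proposition.** *If $F_T(X)$ is flat over $\Lambda=k\mathcal C(X,X)$ for one finite set $X$ with $|X|\ge4$, then $T$ is distributive.*

*Proof.* For $n\le4$, the graph $i$ of an injection $\mathbf n\to X$ satisfies $i^{op}i=\mathrm{id}$. So the action map
$$k\mathcal C(\mathbf n,X)\otimes_\Lambda F_T(X)\to F_T(\mathbf n)$$
is bijective, with inverse $m\mapsto i^{op}\otimes im$. Hence the complex (2) for $F_T$ is obtained from the complex (2) for $k\mathcal C(-,X)$ by tensoring with $F_T(X)$. The latter complex is exact in the middle, so flatness gives $K(F_T)=0$. ∎

### 4.2. Full faithfulness

Although Theorem A no longer needs it, [2, Theorem 4.8] follows from the same device of retaining coordinates.

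**Proposition.** *For finite lattices $S,T$, the join-preserving maps $S\to T$ induce a $k$-basis of $\operatorname{Hom}(F_S,F_T)$.*

*Proof.* Each $\varphi:X\to S$ is obtained from $\mathrm{id}_S\in F_S(S)$ by applying the correspondence $\{(x,\varphi(x)):x\in X\}$. So a morphism $\Phi$ is determined by $u=\Phi(\mathrm{id}_S)\in F_T(S)$. If $\Phi$ is induced by a map $f$, then $u=f$. It therefore suffices to show that each $\lambda:S\to T$ in the support of $u$ preserves joins.

Fix $D\subseteq S$. Let $U_D,V_D$ be the correspondences from $S$ to $S\sqcup\{*\}$ that retain all coordinates of $\lambda$ and append, respectively, $\bigvee_{s\in D}\lambda(s)$ and $\lambda(\bigvee D)$. They agree on $\mathrm{id}_S$, so $(U_D-V_D)u=0$. Disjointness of supports, as in §2, gives $U_D\lambda=V_D\lambda$ for every $\lambda$ in the support of $u$. ∎

### 4.3. Existence of the module (3)

Let $T$ have poset of irreducibles $(E,R)$. Every finite poset occurs in this way, by taking its lattice of lower ideals.

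If $Q\varphi$ takes an irreducible value $e$, then $\varphi$ also takes the value $e$. So the maps $E\to T$ whose image misses some element of $E$ span a submodule of $F_T(E)$. The quotient has the classes of the $\Delta_\sigma\iota$ as a basis.

By irreducibility, $Q\iota=\iota$ if and only if $\Delta\subseteq Q\subseteq R^{op}$. Applying this to $\Delta_\sigma^{-1}Q$ shows that the coefficient of $\Delta_\sigma\iota$ in $Q\iota$ is $\chi_{R^{op}}(\Delta_\sigma^{-1}Q)$. Thus the quotient satisfies (3) for the order $R^{op}$.
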